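\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{tikz-cd}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hc}{\mathrm{H}_c^*}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{On the acyclicity of $\gamma$-sheaves for $\mathrm{GL}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

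\begin{abstract}
We give a short proof of the theorem of Cheng and Ng\^o, conjectured by Braverman and Kazhdan, that the $\gamma$-sheaves on $\GL(n)$ are acyclic over the cosets $gU$ lying outside the Borel subgroup. It consists of a computation for $\GL(2)$ and a diagram chase.
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The kernel $\psi(\tr(x))$ of the Fourier transform on matrices over a finite field sums to zero over each coset $gU$ of the upper unitriangular group, provided that the invertible matrix $g$ is not upper triangular. In \cite{BK00} and \cite{BK02} Braverman and Kazhdan attached to a representation $\rho$ of the dual of a reductive group $G$ a sheaf $\Phi_\rho$ on $G$, which plays the role of this kernel for a nonlinear Fourier transform. They conjectured that $\Phi_\rho$ has the analogous vanishing property, and proved it in semisimple rank one.

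Cheng and Ng\^o \cite{CN18} proved the conjecture for $\GL(n)$. Their proof combines Bernstein's analysis of the conjugation action of the mirabolic group with the theorem of \cite{BK02} that computes the parabolic restrictions of $\Phi_\rho$. Chen \cite{C22a} extended this argument to a larger class of complexes. He then treated all reductive groups in almost all characteristics \cite{C22b}, using Mellin transforms, Harish-Chandra bimodules and a lifting to characteristic zero. Bezrukavnikov, Ionov, Tolmachov and Varshavsky \cite{BITV23} removed the restriction on the characteristic by describing the equivariant derived category of $G$ as a categorical center. A version for functions is due to Laumon and Letellier \cite{LL19}.

The proof given here for $\GL(n)$ needs none of these tools. The group that has to vanish is the space of Weyl group invariants in the cohomology of a complex on the flag variety, and the stalk of this complex at the standard flag is zero for trivial reasons. We show that an invariant class is determined by its value at the standard flag. For $\GL(2)$ this is a direct computation, and the general case follows from it by long exact sequences, one simple reflection at a time. Apart from the general formalism of \cite{BBD82}, we use only the vanishing of $\Hc(\Ga,\cL_\psi)$ and the smallness of the Grothendieck--Springer map.

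Sections \ref{torus}--\ref{rank-one} consist of known material, which we prove in the form that we need. Studying a simple reflection in Springer theory through the associated $\mathbb{P}^1$-fibration, as we do in Section \ref{reflection}, is also a classical idea (see \cite{BM83} and \cite{H85}). The new step is the induction of Section \ref{proof}.

\paragraph*{Conventions}
Varieties are defined over an algebraic closure $k$ of a finite field, of any characteristic, and $\ell$ is a prime invertible in $k$. A complex is an object of $D^b_c(-,\Ql)$. Functors are derived, Tate twists are ignored, and $\cL_\psi$ is the Artin--Schreier sheaf of a nontrivial additive character $\psi$. An equivariant structure on a complex $\cF$ under a finite group is a family of isomorphisms $w^*\cF\to\cF$ satisfying the cocycle condition. The invariants of a finite group acting on a complex are the direct summand cut out by the averaging idempotent.

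Throughout, $G=\GL(n)$. We write $F=(F_0\subset\dots\subset F_n)$ for the standard flag of $k^n$, $B$ for its stabilizer, $U$ for the unipotent radical of $B$, and $T=\Gm^n$. The Weyl group $W=\mathfrak{S}_n$ is generated by the transpositions $s_i=(i,i+1)$.

\tableofcontents

\section{Hypergeometric sheaves and Deligne's sign}\label{torus}

Let $\tr:\Gm^r\to\Ga$ be the sum of the coordinates. It is invariant under $\mathfrak{S}_r$, so $\tr^*\cL_\psi$ is $\mathfrak{S}_r$-equivariant. The following lemma is a form of \cite[Proposition 7.20]{D77}.

\begin{lemma}\label{sign}
Let $f$ be a homomorphism from $\Gm^r$ to a torus, and let $\xi\in\mathfrak{S}_r$ satisfy $f\circ\xi=f$. Then $\xi$ acts on $f_!\tr^*\cL_\psi$ by $\sign(\xi)$.
\end{lemma}

\begin{proof}
Write $f(z)=\prod_j\mu_j(z_j)$. The hypothesis says that $\mu_{\xi(j)}=\mu_j$ for all $j$. The group of such permutations is generated by transpositions, so we may assume that $\xi=(1,2)$. The fibers of the finite surjective morphism
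$$e:\Gm^r\to\Ga\times\Gm^{r-1},\qquad z\mapsto(z_1+z_2,\ z_1z_2,\ z_3,\dots,z_r)$$
are the orbits of $\xi$, whence $(e_!\tr^*\cL_\psi)^\xi=\cL_\psi\boxtimes\Ql$. Now $f$ factors through $e$ followed by the projection to $\Gm^{r-1}$, and $\Hc(\Ga,\cL_\psi)=0$. So the involution $\xi$ has no invariants on $f_!\tr^*\cL_\psi$.
\end{proof}

Let $\ul=(\lambda_1,\dots,\lambda_r)$ be a family of cocharacters of $T$ which is $W$-stable as a multiset. Its hypergeometric sheaf is
$$\Psi_\ul=\mathrm{p}_{\ul,!}\tr^*\cL_\psi[r],\qquad\text{where }\mathrm{p}_\ul(z)=\prod_j\lambda_j(z_j).$$
Given $w\in W$, choose $\xi\in\mathfrak{S}_r$ with $\mathrm{p}_\ul\circ\xi=w\circ\mathrm{p}_\ul$. It induces an isomorphism $\iota'_{w,\xi}:w^*\Psi_\ul\to\Psi_\ul$. By Lemma \ref{sign} for $f=\mathrm{p}_\ul$, the isomorphism
\begin{equation}\label{iota}
\iota_w=\sign(w)\,\sign(\xi)\,\iota'_{w,\xi}
\end{equation}
is independent of $\xi$. The $\iota_w$ form the $W$-equivariant structure on $\Psi_\ul$ used in \cite[Section 2]{CN18}.

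For $1\leq i<n$, let $d_i:T\to\Gm^{n-1}$ be the $s_i$-invariant homomorphism
$$d_i(t)=(t_1,\dots,t_{i-1},\ t_it_{i+1},\ t_{i+2},\dots,t_n).$$

\begin{definition}
A $W$-equivariant complex $\cF$ on $T$ is \emph{alternating} if $s_i$ acts on $d_{i,!}\cF$ by $-1$ for every $i$.
\end{definition}

A sign property of this kind is also the source of the vanishing in \cite{CN18} and \cite{C22a}. It is all that we need to know about $\Psi_\ul$.

\begin{proposition}\label{alternating}
The complex $\Psi_\ul$ is alternating.
\end{proposition}

\begin{proof}
Choose $\xi$ as above for $w=s_i$. Then $f=d_i\circ\mathrm{p}_\ul$ satisfies $f\circ\xi=f$. By Lemma \ref{sign}, $\iota'_{s_i,\xi}$ acts on $d_{i,!}\Psi_\ul=f_!\tr^*\cL_\psi[r]$ by $\sign(\xi)$. By \eqref{iota}, $\iota_{s_i}$ acts by $-1$.
\end{proof}

\section{Springer actions and $\gamma$-sheaves}\label{gamma}

Let $\cB$ be the variety of complete flags $V=(V_0\subset\dots\subset V_n)$ in $k^n$, and let
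$$\tilde G=\{(x,V)\in G\times\cB\mid xV=V\}.$$
Let $\tilde c:\tilde G\to T$ record the scalars by which $x$ acts on the lines $V_j/V_{j-1}$. The variety $\tilde G$ is smooth and irreducible, and the projection $\tilde q:\tilde G\to G$ is proper and small \cite{L81}.

We need the Springer action relative to partial flag varieties, as in \cite{BM83}. Following \cite[Section 3]{C22a}, we construct it on a kernel, so that it applies to every equivariant complex on $T$. For $I\subset\{1,\dots,n-1\}$, let $W_I$ be the subgroup generated by the $s_i$ with $i\in I$, and let $\pi_I:\cB\to\cB_I$ be the map that forgets the $V_i$ with $i\in I$. Consider the proper morphism
$$h_I:\tilde G\to G\times\cB_I\times T,\qquad(x,V)\mapsto\big(x,\pi_I(V),\tilde c(x,V)\big).$$
Denote its image by $Z_I$ and put $\cS_I=h_{I,!}\Ql$. We let $W_I$ act on the target through the factor $T$.

Let $G^{\mathrm{rss}}$ be the open set of matrices with $n$ distinct eigenvalues. The flags fixed by such a matrix correspond to the orderings of its eigenvalues, and a reordering by $W_I$ does not change $\pi_I(V)$. So over $G^{\mathrm{rss}}$ the map $h_I$ is a closed embedding with $W_I$-stable image. It follows that $Z_I$ is $W_I$-stable and that $\tilde G\to Z_I$ is birational. This map is small, because $\tilde q$ factors through it. Hence $\cS_I$ is, up to shift, the intersection complex of $Z_I$. The tautological $W_I$-equivariant structure that it has over $G^{\mathrm{rss}}$, where it is a constant sheaf, therefore extends uniquely to $\cS_I$. If $J\subset I$, the direct image of $\cS_J$ along $\cB_J\to\cB_I$ is $\cS_I$. By uniqueness, \emph{this identification is $W_J$-equivariant}.

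When $I=\{1,\dots,n-1\}$ the variety $\cB_I$ is a point, and we drop the index $I$. Let $\cF$ be a $W$-equivariant complex on $T$. The projection formula gives
$$\mathrm{Ind}_T^G(\cF):=\tilde q_!\tilde c^*\cF[n^2-n]=\mathrm{pr}_{G,!}(\cS\otimes\mathrm{pr}_T^*\cF)[n^2-n],$$
so $W$ acts on this complex.

\begin{definition}
We put $\Phi_\cF=\mathrm{Ind}_T^G(\cF)^W$. The $\gamma$-sheaf $\Phi_\rho$ of an algebraic representation $\rho$ of $\GL_n(\mathbb{C})$ is $\Phi_\cF$ for $\cF=\Psi_\ul$, where $\ul$ lists the weights of $\rho$ with their multiplicities.
\end{definition}

Over $G^{\mathrm{rss}}$ our action is the one given by the $W$-torsor $\tilde q$. In \cite{CN18} the action is defined as the intermediate extension of the latter. An endomorphism of an intermediate extension is determined by its restriction, so the two definitions of $\Phi_\rho$ agree.

\begin{theorem}\label{main}
Let $\cF$ be an alternating complex on $T$. Then for every $g\in G-B$ we have
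$$\Hc(gU,\Phi_\cF|_{gU})=0.$$
In particular, for every $\rho$, the direct image with compact support of $\Phi_\rho$ under $G\to G/U$ is supported on $B/U$.
\end{theorem}

The second assertion follows from the first by Proposition \ref{alternating} and base change. For $\det$-positive $\rho$ it is \cite[Theorem 2.4]{CN18}, the case $G=\GL(n)$ of \cite[Conjecture 9.12]{BK00}; for arbitrary $\rho$ see \cite{C22a}. By constructibility it suffices to consider $k$-points $g$. The theorem also holds for the cosets $Ug=g^{-1}(gU)g$, since the construction of $\Phi_\cF$ is invariant under conjugation.

\section{Cohomology over subvarieties of $\cB$ and the case of $\GL(2)$}\label{rank-one}

From now on we fix an alternating complex $\cF$ and an element $g\in G(k)$, which is allowed to lie in $B$. For a locally closed subset $Y\subset\cB$ we put
$$X_Y=\{(x,V)\in\tilde G\mid x\in gU,\ V\in Y\},\qquad H(Y)=\Hc(X_Y,\tilde c^*\cF).$$
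Thus $H(Y)=\Hc(Y,\cK)$, where $\cK$ is the direct image with compact support of $\tilde c^*\cF$ under $X_\cB\to\cB$. A closed subset $Y'\subset Y$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\to H(Y-Y')\to H(Y)\to H(Y')\to\cdots.
\end{equation}

By base change, $\pi_{I,!}\cK$ is the direct image with compact support of $\cS_I\otimes\mathrm{pr}_T^*\cF$ under the projection $gU\times\cB_I\times T\to\cB_I$. So $W_I$ acts on $\pi_{I,!}\cK$. We call $Y$ \emph{$I$-saturated} if it is a union of fibers of $\pi_I$. In that case $W_I$ acts on
$$H(Y)=\Hc(\pi_I(Y),\pi_{I,!}\cK),$$
and \eqref{les} is $W_I$-equivariant if $Y'$ is also $I$-saturated. By the compatibility between $\cS_J$ and $\cS_I$, replacing $I$ by a subset $J$ merely restricts this action to $W_J$.

In this notation we have, up to a shift of degrees,
\begin{equation}\label{ends}
\Hc(gU,\Phi_\cF|_{gU})=H(\cB)^W,\qquad\text{and}\qquad H(\{F\})=0\ \text{ if }g\notin B.
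\end{equation}
The second statement holds because $X_{\{F\}}=gU\cap B$.

The next lemma combines the vanishing theorem and the restriction theorem of \cite{BK02} in the case of $\GL(2)$.

\begin{lemma}\label{GL2}
For $n=2$, the restriction map $H(\cB)^W\to H(\{F\})$ is bijective.
\end{lemma}

\begin{proof}
Write $s=s_1$. The variety $X=X_\cB$ consists of pairs $(x,L)$ with $x\in gU$ and $L$ an eigenline of $x$. If $x$ is not scalar and $\tilde c(x,L)=(t_1,t_2)$, then $L=\ker(x-t_1)$. So $\tilde G\to Z$ is an isomorphism over the nonscalar matrices. There $\cS$ is the constant sheaf, and its equivariant structure is the tautological one, since this is true on a dense open subset. Consequently, if $gU$ contains no scalar matrix, the action of $s$ on $H(\cB)$ is induced by the involution of $X$ that exchanges $t_1$ and $t_2$, together with the equivariant structure of $\cF$. We distinguish three cases.

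(a) \emph{$g\notin B$.} The determinant is constant on $gU$, and the trace is an isomorphism $gU\to\mathbb{A}^1$. Hence $\tilde c$ is an $s$-equivariant isomorphism of $X$ onto the fiber $\{t_1t_2=\det g\}$ of $d_1$. As $\cF$ is alternating, $H(\cB)^W=0$. Also $H(\{F\})=0$ by \eqref{ends}.

(b) \emph{$gU=tU$ with $t\in T$ not scalar.} Then $X$ is the disjoint union of $X_{\{F\}}$ and its image under the involution, and the assertion follows.

(c) \emph{$gU=tU$ with $t\in T$ scalar.} We first take constant coefficients and let $t$ vary. Let $\beta$ be the composite $\tilde q^{-1}(B)\to B\to B/U=T$. The closed subset $L=F_1$ of $\tilde q^{-1}(B)$ is $B\simeq T\times\mathbb{A}^1$. Its complement is identified by $(\beta,L)$ with $T\times(\mathbb{P}^1-\{F_1\})\simeq T\times\mathbb{A}^1$. Therefore $\beta_!\Ql=\cM[-2]$ for a local system $\cM$ of rank two, and restriction to the closed subset gives a map $\mathrm{res}:\cM\to\Ql$. The action of $s$ on $\tilde q_!\Ql$ induces one on $\cM$. The morphism of local systems
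$$(\mathrm{res},\ \mathrm{res}\circ s):\cM\to\Ql\oplus\Ql$$
is bijective at the nonscalar points, by the description in (b). Since $T$ is connected, it is bijective everywhere.

Return to the scalar $t$, and put $A=\mathrm{H}^*(\cF_t)[-2]$. On $X$ the map $\tilde c$ is constant with value $t$, so $H(\cB)=\cM_t\otimes A$ with the diagonal action of $s$. By the above, this is $A\oplus A$ with $s(v,v')=(sv',sv)$, and the restriction to $H(\{F\})=A$ is the first projection. It maps the invariants $(v,sv)$ bijectively onto $A$.
\end{proof}

\section{Action of a simple reflection}\label{reflection}

Let $n$ be arbitrary again. An \emph{$i$-line} is a fiber $\Lambda$ of $\pi_{\{i\}}$. The $V_j$ with $j\neq i$ are constant along it, and $\Lambda=\mathbb{P}(E)$ for the plane $E=V_{i+1}/V_{i-1}$. The images of the subspaces $F_j\cap V_{i+1}$ in $E$ increase from $0$ to $E$ in steps of dimension at most one, so exactly one line $L_0\subset E$ occurs among them. We call $L_0$ the \emph{origin} of $\Lambda$.

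\begin{proposition}\label{lines}
Let $Y\subset\cB$ be locally closed and $\{i\}$-saturated. Let $Y'\subset Y$ be a closed subset which meets each $i$-line of $Y$ exactly in its origin. Then the restriction map $H(Y)^{s_i}\to H(Y')$ is bijective.
\end{proposition}

\begin{proof}
Write $\pi=\pi_{\{i\}}$. The map is induced by the morphism $(\pi_!(\cK|_Y))^{s_i}\to\pi_!(\cK|_{Y'})$ of complexes on $\pi(Y)$, and it suffices to show that this is an isomorphism on stalks. So we may assume that $Y$ is a single $i$-line $\Lambda=\mathbb{P}(E)$ and that $Y'=\{L_0\}$. We will identify this situation with that of Lemma \ref{GL2}.

Let $P$ be the stabilizer of the partial flag $(V_j)_{j\neq i}$. Let $\varphi:P\to G_E=\GL(E)$ be the natural map, and $U_E$ the unipotent radical of the stabilizer of $L_0$ in $G_E$. We mark with the index $E$ the objects of Section \ref{gamma} attached to $G_E$. The part of $\tilde G$ lying over $\Lambda$ is
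\begin{equation}\label{fiber-product}
\tilde P=P\times_{G_E}\tilde G_E.
\end{equation}
If $gU\cap P$ is empty, both cohomology groups are zero. Otherwise we may change $g$ within its coset so that $g\in P$, and then $gU\cap P=g(U\cap P)$.

We claim that $\varphi(U\cap P)=U_E$. The left side is unipotent and preserves $L_0$, so it lies in $U_E$. Conversely, choose a basis $e_1,\dots,e_n$ such that $F_j=\langle e_1,\dots,e_j\rangle$ for all $j$ and each $V_j$ with $j\neq i$ is spanned by basis vectors. Then $E$ has a basis $e_a,e_b$ with $a<b$, and $L_0=\langle e_a\rangle$. The elementary transformations $e_b\mapsto e_b+ye_a$ lie in $U\cap P$ and map onto $U_E$, which proves the claim. Thus $g(U\cap P)\to\varphi(g)U_E$ is a surjective affine-linear map between affine spaces of matrices, hence a trivial bundle with an affine space as fiber.

For $j\neq i,i+1$, all elements of $g(U\cap P)$ act on $V_j/V_{j-1}$ by the same scalar. Fixing these coordinates defines an $s_i$-stable copy of $\Gm^2$ in $T$, and the restriction $\cF_E$ of $\cF$ to it is alternating for $\GL(2)$, by base change. By \eqref{fiber-product}, integration along the fibers of the bundle identifies $H(\Lambda)\to H(\{L_0\})$, up to a shift of degrees, with the corresponding restriction map for the group $G_E$, the coset $\varphi(g)U_E$ and the complex $\cF_E$.

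It remains to see that this identification respects the involutions. By \eqref{fiber-product}, the fiber of $Z_{\{i\}}$ over the point $\pi(\Lambda)$ is $P\times_{G_E}Z_E$, and the restriction of $\cS_{\{i\}}$ to this fiber is the pullback of $\cS_E$. Since $\varphi$ is smooth with connected fibers, this pullback is a shifted intersection complex. It has two $s_i$-equivariant structures, one from $\cS_{\{i\}}$ and one from $\cS_E$. Both are tautological over the dense open subset $P\cap G^{\mathrm{rss}}$ of $P$, so they coincide. Lemma \ref{GL2} now applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

For $1\leq a\leq n$, let $W_a=\langle s_a,\dots,s_{n-1}\rangle$ and
$$C_a=\{V\in\cB\mid V_j=F_j\text{ for all }j<a\}.$$
The closed subset $C_a$ is $\{a,\dots,n-1\}$-saturated, so there are restriction maps
\begin{equation}\label{chain}
H(\cB)^W=H(C_1)^{W_1}\to H(C_2)^{W_2}\to\cdots\to H(C_n)^{W_n}=H(\{F\}).
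\end{equation}
By \eqref{ends}, the theorem will follow if each of them is injective.

Fix $a<n$. We sort the flags in $C_a$ by their first term that contains $F_a$. For $a\leq i\leq n$, put
$$O_i=\{V\in C_a\mid F_a\not\subset V_{i-1}\},\qquad Y_i=\{V\in O_i\mid F_a\subset V_i\}.$$
Then $O_i$ is $\{i,\dots,n-1\}$-saturated and $Y_i$ is $\{i+1,\dots,n-1\}$-saturated. For $i<n$, the subset $Y_i$ is closed in $O_i$ with complement $O_{i+1}$. Since $O_a=C_a$ and $Y_a=C_{a+1}$, the injectivity of the $a$th map in \eqref{chain} is the case $i=a$ of the following statement.

\begin{proposition}\label{injective}
For $a\leq i\leq n$, the restriction map $H(O_i)^{W_i}\to H(Y_i)$ is injective.
\end{proposition}

\begin{proof}
We use descending induction on $i$. For $i=n$ we have $O_n=Y_n$.

Let $i<n$. The set
$$Y=Y_i\cup Y_{i+1}=\{V\in O_i\mid F_a\subset V_{i+1}\}$$
is closed in $O_i$ and $\{i\}$-saturated. Along an $i$-line of $Y$ we have $F_{a-1}\subset V_{i-1}$, $F_a\not\subset V_{i-1}$ and $F_a\subset V_{i+1}$, so the image of $F_a$ in $V_{i+1}/V_{i-1}$ is a line. The origin of the $i$-line is therefore given by $V_i=V_{i-1}+F_a$, and this is its only point in $Y_i$. By Proposition \ref{lines},
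\begin{equation}\label{key}
H(Y)^{s_i}\to H(Y_i)\quad\text{is bijective.}
\end{equation}
Restriction from $O_i$ to $Y$ gives a commutative diagram whose rows are parts of the exact sequences \eqref{les}:
$$\begin{tikzcd}
H(O_{i+1}) \arrow{r}\arrow{d} & H(O_i) \arrow{r}\arrow{d} & H(Y_i) \arrow[equal]{d}\\
H(Y_{i+1}) \arrow{r}{\alpha} & H(Y) \arrow{r} & H(Y_i).
\end{tikzcd}$$
By \eqref{key}, the map $H(Y)\to H(Y_i)$ is surjective in every degree, so $\alpha$ is injective.

Let $v\in H(O_i)^{W_i}$ restrict to zero on $Y_i$. Its restriction $v|_Y$ is $s_i$-invariant, so $v|_Y=0$ by \eqref{key}. By exactness, $v$ is the image of some $v'\in H(O_{i+1})$. The top row is $W_{i+1}$-equivariant, so by averaging we may take $v'$ to be $W_{i+1}$-invariant. Then $\alpha(v'|_{Y_{i+1}})=v|_Y=0$, whence $v'|_{Y_{i+1}}=0$. The induction hypothesis gives $v'=0$, and so $v=0$.
\end{proof}

All the maps in \eqref{chain} are thus injective, and Theorem \ref{main} is proved.

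\appendix

\section{Unipotent radicals of parabolic subgroups}

In \cite[Appendix A]{CN18} the vanishing is extended to parabolic subgroups. This extension can be deduced from Theorem \ref{main} by a device of Ginzburg \cite{G89} and Mirkovi\'c--Vilonen \cite{MV88}. It uses one more classical fact \cite{BM81}: for a connected reductive group, the direct image of $\Ql$ under the Springer resolution of the unipotent variety has a shift of the skyscraper sheaf at $1$ as a direct summand.

\begin{proposition}
Let $\cF$ be alternating, and let $P\subset G$ be a parabolic subgroup with unipotent radical $U_P$. Then $\Hc(gU_P,\Phi_\cF|_{gU_P})=0$ for every $g\in G-P$.
\end{proposition}

\begin{proof}
Let $N$ be the variety of pairs $(u,B')$, where $B'\subset P$ is a Borel subgroup and $u$ lies in its unipotent radical $U'$. Let $\Phi'$ be the pullback of $\Phi_\cF$ under $(u,B')\mapsto gu$. The fiber of $N$ over $B'$ is $U'$, and $g\notin B'$. By Theorem \ref{main} and conjugation invariance, $\Phi'$ has no compactly supported cohomology on any of these fibers. Hence $\Hc(N,\Phi')=0$.

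On the other hand, $N\to P$ is the base change along $P\to P/U_P$ of the Springer resolution for $P/U_P$. So the direct image of $\Ql$ under this map has a shift of the constant sheaf on $U_P$ as a direct summand. By the projection formula, $\Hc(gU_P,\Phi_\cF|_{gU_P})$ is, up to shift, a direct summand of $\Hc(N,\Phi')$.
\end{proof}

\end{document}
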